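\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\St}{\widetilde{S_k}}
\newcommand{\Sh}{\widehat{S_k}}
\newcommand{\Dt}{\widetilde{D_k}}
\newcommand{\Wt}[1]{\widetilde{W_{#1}}}
\newcommand{\m}{\mathbf{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Nilpotent orbits and graded lattices]
{Nilpotent orbits of quivers, graded lattices
and Kazhdan-Lusztig polynomials of type A}
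\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson showed that the local intersection cohomology of nilpotent orbit
closures for a linear or cyclic quiver, along an orbit with at most $k$
segments, is given by Kazhdan-Lusztig polynomials of the symmetric or affine
symmetric group on $k$ letters. We deduce this from one explicit open
embedding. The proof uses no cancellation procedure, and it yields the earlier
formulas of Zelevinsky and Lusztig instead of assuming them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is Henderson's formula \cite{henderson} for the local
intersection cohomology of nilpotent orbit closures of linear and cyclic
quivers. For representations of dimension $d$, Zelevinsky and Lusztig had
expressed this cohomology through Kazhdan-Lusztig polynomials of the symmetric
or affine symmetric group on $d$ letters. Henderson started from their results
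and changed the number of letters one at a time, by a combinatorial argument.
We show that his formula can be proved directly, with about as much work as the
special case from which he started.

The rest of the introduction states the theorems, describes the proof, and
relates it to earlier work. Section 2 sets out standard facts on affine flag
varieties in suitable coordinates. Section 3 contains the proof for cyclic
quivers, and Section 4 deduces the linear case.

The ground field is $\C$. Varieties are reduced, but may be reducible.

We begin with the linear quiver, which has an arrow $i\to i+1$ for each
$i\in\Z$. Let $V=\bigoplus_i V_i$ be a $\Z$-graded vector space of finite
dimension $d$, and put $d_i=\dim V_i$. The group $G_V=\prod_i GL(V_i)$ acts by
conjugation on the space $\cN_V$ of endomorphisms of $V$ of degree $1$. A
\emph{segment} $[i,j]$, where $i\leq j$, labels the Jordan block with one basis
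vector in each of the degrees $i,\dots,j$. So the orbits $\cO_\m$ in $\cN_V$
are labelled by \emph{multisegments} $\m$, that is, formal sums of segments.
Write $M_{(d_i)}$ for the set of labels which occur, and $\m\preceq\m'$ for the
relation $\cO_\m\subseteq\overline{\cO_{\m'}}$. The polynomials to be
computed are
\[ IC_{\m,\m'}=\sum_i\dim\cH^{2i}_\varphi IC(\overline{\cO_{\m'}})\,q^i
\qquad(\varphi\in\cO_\m). \]
Here $IC(Y)$ is normalized to be the constant sheaf in degree $0$ on the smooth
locus of $Y$, and is extended by zero outside $Y$. See \cite[\S1]{henderson}
for the meaning of these polynomials in the representation theory of affine
Hecke algebras and quantum affine algebras.

Fix $k\geq1$. We call the numbers $\nu_r-r$ the \emph{shifted coordinates} of
$\nu\in\Z^k$. The dot action of $S_k$ on $\Z^k$ permutes the shifted
coordinates. Let $W_\nu$ be the stabilizer of $\nu$, and let $D_k$ be the set
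of those $\nu$ whose shifted coordinates are weakly decreasing. The notation
$\lambda\supseteq\mu$ means that $\lambda_r\geq\mu_r$ for every $r$, and in
that case we put
\begin{equation}\label{skeweqn}
\lambda/\mu=\sum_{r=1}^k\,[\mu_r-r+1,\lambda_r-r],
\end{equation}
discarding the \emph{empty} terms $[j+1,j]$. For $\lambda,\mu\in D_k$, let
$S_k[\lambda,\mu]^\circ$ be the set of $w\in S_k$ which satisfy
$\lambda\supseteq w\cdot\mu$ and are longest in $W_\lambda wW_\mu$. It carries
the Bruhat order.

\begin{theorem}[{\cite[Theorem 1.1]{henderson}}]\label{linthm}
Suppose that $\lambda,\mu\in D_k$, $\lambda\supseteq\mu$ and
$\lambda/\mu\in M_{(d_i)}$.
\begin{enumerate}
\item The poset $S_k[\lambda,\mu]^\circ$ is mapped isomorphically onto
$\{\m'\in M_{(d_i)}\mid\lambda/\mu\preceq\m'\}$ by
$w\mapsto\lambda/(w\cdot\mu)$.
\item If $w,w'\in S_k[\lambda,\mu]^\circ$, then
$IC_{\lambda/(w\cdot\mu),\lambda/(w'\cdot\mu)}$ equals the Kazhdan-Lusztig
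polynomial $P_{w,w'}$ of $S_k$.
\end{enumerate}
\end{theorem}

\noindent
The case $\lambda=\mu+(1,\dots,1)$, in which $k=d$ and $\cO_{\lambda/\mu}=\{0\}$,
is Zelevinsky's theorem \cite{zelevinsky}. As Henderson explains, the general
case is implicit in Suzuki's work \cite{suzuki} on degenerate affine Hecke
algebras. There is also a geometric comparison due to Deng \cite{deng}, which
is formulated in \cite{dhxz}, for suitable unimodal $(d_i)$, as an open
immersion of quotient stacks.

For the cyclic quiver with $n\geq1$ vertices, let $V$ be graded by $\Z/n\Z$
instead, and let $\cN_V$ consist of the \emph{nilpotent} endomorphisms of
degree $1$. The segments $[i,j]$ and $[i+n,j+n]$ are now identified, and the
set of orbit labels is called $M_{(d_i),n}$. The definitions of $G_V$,
$\preceq$, $IC_{\m,\m'}$ and $\lambda/\mu$ carry over.

The group $\Sh=S_k\ltimes\Z^k$ acts on $\Z^k$ by permuting the shifted
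coordinates and adding multiples of $n$ to them. Each of its elements changes
the coordinate sum by a constant. The affine symmetric group $\St$ is the
subgroup on which this constant is zero. For $k\geq2$, its Coxeter generators
are the adjacent transpositions $s_1,\dots,s_{k-1}$ and the element $s_0$ given
in shifted coordinates by
\[ (c_1,\dots,c_k)\mapsto(c_k+n,c_2,\dots,c_{k-1},c_1-n). \]
Let $\Dt$ be the fundamental domain $c_1\geq\dots\geq c_k\geq c_1-n$. The
stabilizer $\Wt\nu$ in $\St$ of any $\nu\in\Dt$ is a finite standard parabolic
subgroup. For $\lambda,\mu\in\Dt$, let $\St[\lambda,\mu]^\circ$ be the set of
$w\in\St$ which satisfy $\lambda\supseteq w\cdot\mu$ and are longest in
$\Wt\lambda w\Wt\mu$. The main theorem of \cite{henderson} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{henderson}}]\label{cycthm}
Suppose that $\lambda,\mu\in\Dt$, $\lambda\supseteq\mu$ and
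$\lambda/\mu\in M_{(d_i),n}$.
\begin{enumerate}
\item The poset $\St[\lambda,\mu]^\circ$ is mapped isomorphically onto
$\{\m'\in M_{(d_i),n}\mid\lambda/\mu\preceq\m'\}$ by
$w\mapsto\lambda/(w\cdot\mu)$.
\item If $w,w'\in\St[\lambda,\mu]^\circ$, then
$IC_{\lambda/(w\cdot\mu),\lambda/(w'\cdot\mu)}$ equals the Kazhdan-Lusztig
polynomial $P_{w,w'}$ of $\St$.
\end{enumerate}
\end{theorem}

\noindent
Here the case $\lambda=\mu+(1,\dots,1)$ is due to Lusztig
\cite[\S11]{lusztig90}. Henderson takes it as given. He then extends the
cancellation lemmas of Billey and Warrington \cite{bw} to affine permutations,
using a combinatorial criterion for the Bruhat order and the Kazhdan-Lusztig
recursion. Finally he transfers these lemmas to periodic matrices, which encode
both double cosets and multisegments. (The recently announced combinatorial
invariance theorem \cite{openai} could replace the use of the recursion, but it
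is a much deeper result, and the other steps would remain.)

None of these steps is needed below. We attach to each $\nu\in\Z^k$ a graded
free $\C[\![x]\!]$-module $\cL_\nu$ of rank $k$, in such a way that
$\cL_\mu/\cL_\lambda$ is the representation labelled by $\lambda/\mu$. The
graded quotients of $\cL_\mu$ with dimension vector $(d_i)$ form a union $X$ of
Schubert varieties for $\St$. Because $\cL_\mu$ is free, a graded homomorphism
from it to $(V,\varphi)$ is just a $k$-tuple of vectors of prescribed degrees.
These tuples form a vector space $E$ which does not depend on $\varphi$. This
gives an open embedding
\[ X^\circ\times G_V\hookrightarrow\cN_V\times E, \]
where $X^\circ$ is a neighbourhood of the base point of $X$. Both parts of
Theorem \ref{cycthm} can be read off from it. The only substantial result we
quote is the theorem of Kazhdan and Lusztig on the intersection cohomology of
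Schubert varieties, on which Lusztig's special case also rests.

The geometric idea has close precedents. The closest is in
\cite[\S5]{lusztig99}; see also the account in \cite{mcgerty}. In order to
compare canonical bases, Lusztig there links the sublattice chains of a fixed
chain to nilpotent representations, through a third variety with a principal
$G_V$-bundle map to one side and a smooth map with connected fibres to the
other \cite[Lemma 5.11]{lusztig99}. Our embedding is that correspondence
written out over a single chart. The same construction underlies Reineke's
description of framed quiver moduli \cite{reineke}, which P\"utz \cite{putz}
applied to affine flag varieties. The chart consists of block companion
matrices, much as in the work of Mirkovi\'c and Vybornov \cite{mv}. We use no
result from these papers. What is offered here is the short route to
Theorem \ref{cycthm}: the lattices $\cL_\nu$ remove the matrix combinatorics,
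one chart meets all the strata and so removes the need for a fibration lemma,
and openness identifies the image in part (1) without any description of the
closure order.

\section{Graded lattices for the affine symmetric group}
Everything in this section is standard, apart from the notation. Put
$R=\C[\![x]\!]$, $t=x^n$ and $K=\C(\!(t)\!)$. The space
\[ \cV=\C(\!(x)\!)^k=\bigoplus_{\bar i\in\Z/n\Z}x^iK^k \]
is graded by $\Z/n\Z$, with the standard basis $e_1,\dots,e_k$ in degree $0$.
The group
\[ G=\{g\in GL_k(K)\mid\det g\in\C[\![t]\!]^\times\} \]
acts on $\cV$ by graded $R$-module automorphisms. Let $I\subset G$ be the
Iwahori subgroup of matrices in $GL_k(\C[\![t]\!])$ which are lower triangular
modulo $t$.

Identify $\Sh$ with the group of monomial matrices whose nonzero entries are
powers of $t$. Then $\St=\Sh\cap G$. The generator $s_r$ exchanges $e_r$ and
$e_{r+1}$ for $1\leq r<k$, and $s_0$ exchanges $e_k$ and $te_1$. We have the
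Bruhat decomposition $G=\bigsqcup_{w\in\St}IwI$, and a subgroup $Q$ of $G$
containing $I$ is the standard parahoric subgroup with Weyl group $Q\cap\St$
(see \cite{im}).

\begin{definition}
A \emph{graded lattice} is a graded $R$-submodule of $\cV$ which is free of
rank $k$. For $\nu\in\Z^k$, we have the graded lattice
\[ \cL_\nu=\bigoplus_{r=1}^k R\,x^{\nu_r-r+1}e_r. \]
Graded lattices $\cL$ and $\cL'$ \emph{have the same volume} if $\cM/\cL$ and
$\cM/\cL'$ have the same dimension vector for one, hence every, graded lattice
$\cM$ containing both.
\end{definition}

A graded lattice $\cL$ is equivalent to a periodic chain of
$\C[\![t]\!]$-lattices in $K^k$. Namely, the lattices
$\cL^{(i)}=\{v\in K^k\mid x^iv\in\cL\}$ satisfy $\cL^{(i)}\subseteq\cL^{(i+1)}$
and $\cL^{(i-n)}=t\cL^{(i)}$, and $\cL=\bigoplus_{i=1}^nx^i\cL^{(i)}$.
Likewise, a nilpotent representation $(V,\varphi)$ of the cyclic quiver is
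equivalent to a finite-dimensional graded $R$-module, with $x$ acting as
$\varphi$. We call its multisegment the \emph{type} of the module.

\begin{proposition}\label{latticeprop}
Let $\lambda,\nu\in\Z^k$.
\begin{enumerate}
\item $w\cL_\nu=\cL_{w\cdot\nu}$ for all $w\in\Sh$.
\item $\cL_\lambda\subseteq\cL_\nu$ if and only if $\lambda\supseteq\nu$, and
then $\cL_\nu/\cL_\lambda$ has type $\lambda/\nu$.
\item If $\lambda\in\Dt$, the stabilizer $Q_\lambda$ of $\cL_\lambda$ in $G$ is
the standard parahoric subgroup with Weyl group $\Wt\lambda$.
\item If $\lambda\in\Dt$, the $G$-orbit $\cF_\lambda$ of $\cL_\lambda$ consists
of all graded lattices with the same volume as $\cL_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) are immediate from the definitions. For (3), put
$c_r=\lambda_r-r$. We have $c_r\geq c_{r'}$ when $r'\geq r$, and
$c_r+n\geq c_{r'}$ when $r'<r$. These inequalities say that $I$ preserves
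$\cL_\lambda$. By (1), $Q_\lambda\cap\St=\Wt\lambda$.

For (4), the condition on determinants ensures that $G$ preserves volume.
Conversely, a graded lattice $\cL$ has a homogeneous basis, lifted from
$\cL/x\cL$. So $\cL=g\cL_\eta$ for some $g\in GL_k(K)$ and $\eta\in\Z^k$, and
by (1) we can arrange that $g\in G$ and $\eta\in\Dt$. The $I$-stable lattices
in $K^k$ form a chain, which by (3) contains $\cL_\eta^{(i)}$ and
$\cL_\lambda^{(i)}$ for all $i$. Hence if $\cL$ has the same volume as
$\cL_\lambda$, then $\cL_\eta=\cL_\lambda$.
\end{proof}

Thus $\cF_\lambda=G/Q_\lambda$ is a partial affine flag variety, in its usual
model by lattice chains (see for example \cite[\S1]{magyar}). It is the union
of the projective varieties
$\{\cL\in\cF_\lambda\mid\cM'\subseteq\cL\subseteq\cM\}$, for graded lattices
$\cM'\subseteq\cM$, each of which is a closed subvariety of a Grassmannian of
$\cM/\cM'$.

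We use two formal properties of intersection cohomology \cite{gm}. The complex
$IC(Y)$ restricts to $IC(U)$ on an open subset $U$ of $Y$, and it pulls back to
$IC(Y\times S)$ when $S$ is smooth and irreducible.

\begin{theorem}[Kazhdan-Lusztig]\label{klthm}
Let $\lambda,\mu\in\Dt$, and let $w,w'$ range over the longest elements of the
double cosets in $\Wt\lambda\backslash\St/\Wt\mu$. Put
$\cB_w=Q_\mu w^{-1}\cL_\lambda$, and let $w_\lambda$ be the longest element of
$\Wt\lambda$.
\begin{enumerate}
\item $\cF_\lambda$ is the disjoint union of the $\cB_w$, and $\cB_w$ is an
irreducible locally closed subvariety of dimension $\ell(w)-\ell(w_\lambda)$.
\item $\cB_w\subseteq\overline{\cB_{w'}}$ if and only if $w\leq w'$. Every
$\overline{\cB_w}$ contains $\cL_\lambda$.
\item $IC(\overline{\cB_{w'}})$ has no cohomology sheaves of odd degree, and
for $\cL\in\cB_w$,
\[ \sum_i\dim\cH^{2i}_\cL IC(\overline{\cB_{w'}})\,q^i=P_{w,w'}. \]
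\end{enumerate}
\end{theorem}

\begin{proof}
For the cells $C_y=IyI/I$ of $G/I$, where $y\in\St$ and $\dim C_y=\ell(y)$, the
corresponding statements are in \cite[\S5]{kl}; see also
\cite[Chapters VII and XII]{kumar}. We recall the usual passage to
$G/Q_\lambda$. The projection $G/I\to G/Q_\lambda$ is locally trivial, and its
fibre is a flag variety of dimension $\ell(w_\lambda)$. The preimage of $\cB_w$
is the union of the $C_y$ for $y\in\Wt\mu w^{-1}\Wt\lambda$, and all these $y$
satisfy $y\leq w^{-1}$. So the preimage of $\overline{\cB_w}$ is
$\overline{C_{w^{-1}}}$. The result follows, because inversion preserves
length, Bruhat order and Kazhdan-Lusztig polynomials.
\end{proof}

\section{Orbit closures for the cyclic quiver}
Let $\lambda$ and $\mu$ be as in Theorem \ref{cycthm}. In this section $w$ and
$w'$ range over $\St[\lambda,\mu]^\circ$, and we write
$\m_w=\lambda/(w\cdot\mu)$. Define
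\[ X=\{\cL\in\cF_\lambda\mid\cL\subseteq\cL_\mu\}. \]
By (4) of Proposition \ref{latticeprop}, $X$ is the set of all graded
submodules of $\cL_\mu$ whose quotient has dimension vector $(d_i)$. Every such
submodule contains $x^d\cL_\mu$. So $X$ is closed both in $\cF_\lambda$ and in
a Grassmannian of $\cL_\mu/x^d\cL_\mu$.

\begin{proposition}\label{strataprop}
The $Q_\mu$-orbits in $X$ are classified by the type of the quotient. More
precisely:
\begin{enumerate}
\item $X$ is the disjoint union of the $\cB_w$ for
$w\in\St[\lambda,\mu]^\circ$.
\item If $\cL\in\cB_w$, then $\cL_\mu/\cL$ has type $\m_w$.
\item If $\m_w=\m_{w'}$, then $w=w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cL=hy^{-1}\cL_\lambda$, where $h\in Q_\mu$ and $y\in\St$. Then $yh^{-1}$
carries the pair $(\cL,\cL_\mu)$ to the pair $(\cL_\lambda,\cL_{y\cdot\mu})$.
So (1) and (2) follow from (1) of Theorem \ref{klthm} and (2) of
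Proposition \ref{latticeprop}.

For (3), write out all $k$ terms of $\m_w$ and of $\m_{w'}$ as in
\eqref{skeweqn}, keeping the empty ones. The nonempty terms match by
hypothesis. Both lists have the right endpoints $\lambda_r-r$, so they also
have equally many empty terms $[j+1,j]$ with $j$ in any given class modulo $n$.
Hence one list is obtained from the other by permuting the terms and
translating them by multiples of $n$. That is, some $y\in\Sh$ satisfies
$y\cdot\lambda=\lambda$ and $yw\cdot\mu=w'\cdot\mu$. Since $y$ fixes $\lambda$,
it preserves coordinate sums, so $y\in\Wt\lambda$. Thus
$w'\in\Wt\lambda w\Wt\mu$, and $w'=w$.
\end{proof}

Only the dimension vector of $V$ matters, so we may take $V$ to be the span of
the monomials
\[ x^je_r,\qquad 1\leq r\leq k,\quad\mu_r-r+1\leq j\leq\lambda_r-r. \]
Then $\cL_\mu=V\oplus\cL_\lambda$. Let $u_r=x^{\mu_r-r+1}e_r$ be the free
generators of $\cL_\mu$, and define
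\[ E=\prod_{r=1}^kV_{\overline{\mu_r-r+1}},\qquad
X^\circ=\{\cL\in X\mid\cL_\mu=V\oplus\cL\}. \]
For $\cL\in X^\circ$, let $p_\cL:\cL_\mu\to V$ be the projection along $\cL$.
The set $X^\circ$ is the intersection of $X$ with a standard affine chart of
the Grassmannian, whose coordinates are the matrix entries of $p_\cL$ on
$\cL_\lambda/x^d\cL_\mu$. In particular, it is an open neighbourhood of
$\cL_\lambda$ in $X$.

The graded map $p_\cL$ identifies $\cL_\mu/\cL$ with $V$. Under this
identification, multiplication by $x$ becomes the element
$\varphi_\cL\in\cN_V$ given by $\varphi_\cL(v)=p_\cL(xv)$.

\begin{theorem}\label{embedthm}
The morphism $\iota:X^\circ\times G_V\to\cN_V\times E$ defined by
\[ \iota(\cL,g)=\bigl(g\varphi_\cL g^{-1};\,
gp_\cL(u_1),\dots,gp_\cL(u_k)\bigr) \]
is an open embedding.
\end{theorem}

\begin{proof}
Given $z=(\varphi;v_1,\dots,v_k)\in\cN_V\times E$, there is a unique $R$-linear
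map $f_z:\cL_\mu\to(V,\varphi)$ sending each $u_r$ to $v_r$. It is graded and
vanishes on $x^d\cL_\mu$. It depends polynomially on $z$, since
$f_z(x^ju_r)=\varphi^jv_r$. Therefore
\[ Z=\{z\in\cN_V\times E\mid f_z|_V\text{ is invertible}\} \]
is open. For $z\in Z$, the kernel of $f_z$ is a graded submodule complementary
to $V$, and the projection along it is $(f_z|_V)^{-1}f_z$. So we have a
morphism
\[ \kappa:Z\to X^\circ\times G_V,\qquad\kappa(z)=(\ker f_z,\,f_z|_V). \]

If $z=\iota(\cL,g)$, then $gp_\cL$ has the properties which define $f_z$. Hence
$f_z=gp_\cL$, so $z\in Z$ and $\kappa(z)=(\cL,g)$.

Conversely, if $z\in Z$ and $\kappa(z)=(\cL,g)$, then again $f_z=gp_\cL$. Hence
$gp_\cL(u_r)=v_r$, and $g\varphi_\cL(v)=f_z(xv)=\varphi(gv)$ for all $v\in V$.
So $\iota(\cL,g)=z$. Thus $\iota$ is an isomorphism onto $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycthm}]
By Theorem \ref{embedthm}, we can regard $Z$ as an open subset of both
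$X\times G_V$ and $\cN_V\times E$. If a point of $Z$ lies over $\cL\in X$ and
over $\varphi\in\cN_V$, then $\cL_\mu/\cL\cong(V,\varphi)$. So by
Proposition \ref{strataprop}, $Z$ is the disjoint union of the sets
\begin{equation}\label{strataeqn}
Z_w=Z\cap(\cB_w\times G_V)=Z\cap(\cO_{\m_w}\times E).
\end{equation}
Since $Z$ is open in both products, the closure of $Z_w$ in $Z$ is
\begin{equation}\label{closureeqn}
\overline{Z_w}=Z\cap(\overline{\cB_w}\times G_V)
=Z\cap(\overline{\cO_{\m_w}}\times E).
\end{equation}

We first find the image of the injection $w\mapsto\m_w$. The point
$z_0=(\cL_\lambda,1)$ of $Z$ lies in $\cO_{\lambda/\mu}\times E$. By (2) of
Theorem \ref{klthm}, it also lies in every $\overline{Z_w}$. Hence every $Z_w$
is nonempty, and $\lambda/\mu\preceq\m_w$. Conversely, if
$\lambda/\mu\preceq\m'$, then the open neighbourhood $Z$ of $z_0$ meets
$\cO_{\m'}\times E$, so $\m'=\m_w$ for some $w$.

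Now fix $w,w'$, and choose $z\in Z_w$, lying over $\cL\in\cB_w$ and
$\varphi\in\cO_{\m_w}$. By (2) of Theorem \ref{klthm} and \eqref{closureeqn},
\[ w\leq w'\iff z\in\overline{Z_{w'}}\iff\m_w\preceq\m_{w'}. \]
This completes the proof of (1). As $G_V$ and $E$ are smooth and irreducible,
\eqref{closureeqn} also gives
\begin{equation}\label{stalkeqn}
\cH^i_\varphi IC(\overline{\cO_{\m_{w'}}})\cong
\cH^i_z IC(\overline{Z_{w'}})\cong
\cH^i_\cL IC(\overline{\cB_{w'}})
\end{equation}
for all $i$. So (2) follows from (3) of Theorem \ref{klthm}.
\end{proof}

The supplementary statements of \cite{henderson} on dimensions, parity and
inverse matrices come out at the same time.

\begin{corollary}
Keep the above notation.
\begin{enumerate}
\item $\dim\cO_{\m_w}=\ell(w)-\ell(w_\lambda)+\dim G_V-\dim E$.
\item The stalks of $IC(\overline{\cO_{\m_{w'}}})$ along $\cO_{\m_w}$ vanish in
odd degrees.
\item The $(\m_w,\m_{w'})$ entry of the inverse of the matrix $(IC_{\m,\m'})$
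equals the $(w,w')$ entry of the inverse of $(P_{y,y'})$, where $y,y'$ range
over all longest representatives of $\Wt\lambda\backslash\St/\Wt\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from \eqref{strataeqn} and \eqref{stalkeqn}. In (3),
each entry depends only on the submatrix indexed by the interval between its
two indices. These submatrices agree by Theorem \ref{cycthm}: the $\m_w$ form
an upper ideal, and $\St[\lambda,\mu]^\circ$ is a lower ideal among the longest
representatives because $X$ is closed.
\end{proof}

The embedding also shows why empty segments can be cancelled. It identifies
$X^\circ\times\{1\}$ with the set of $z$ for which $f_z|_V=1$. For each
nonempty term of $\lambda/\mu$, this condition says that $v_r=u_r$ and that
$\varphi$ sends each monomial of that term, other than the last, to the next
one. For an empty term, it says nothing about $v_r$. So an empty term only
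multiplies $X^\circ$ by a vector space. If every term has length one, there is
no condition on $\varphi$, and $X^\circ\cong\cN_V$. Up to conventions, this is
the embedding of \cite[\S11]{lusztig90}.

\begin{example}
Take $n=1$, $k=2$, $\mu=(0,1)$ and $\lambda=(m,m+1)$, where $m\geq1$. Then
$\cL_\mu=R^2$, $\cL_\lambda=x^mR^2$, and $\cO_{\lambda/\mu}$ is the nilpotent
class of Jordan type $(m,m)$. The points of $X^\circ$ are the lattices
$A(x)R^2$, where $A(x)$ is a monic $2\times2$ matrix polynomial of degree $m$
with determinant $x^{2m}$. The operator $\varphi_\cL$ is the block companion
matrix of $A(x)$. Theorem \ref{cycthm} matches the classes of types
$(m+j,m-j)$, for $0\leq j\leq m$, with the elements $s_1(s_0s_1)^j$ of
$\widetilde{S_2}$. This group is dihedral, so the nonzero polynomials
$IC_{\m,\m'}$ among these classes all equal $1$.
\end{example}

\section{Orbit closures for the linear quiver}
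It remains to deduce Theorem \ref{linthm}, which is the case of
Theorem \ref{cycthm} where $n$ is large.

\begin{proof}[Proof of Theorem \ref{linthm}]
Choose $c\in\Z$ and $n\geq2$ so that all the shifted coordinates of $\lambda$
and $\mu$ lie in $[c,c+n-1]$. Then $\lambda,\mu\in\Dt$. An element
$w\in\St\setminus S_k$ adds a positive multiple of $n$ to at least one shifted
coordinate. So $w\cdot\lambda$ and $w\cdot\mu$ each have a shifted coordinate
greater than $c+n-1$. It follows that
\[ \Wt\lambda=W_\lambda,\qquad\Wt\mu=W_\mu,\qquad
\St[\lambda,\mu]^\circ=S_k[\lambda,\mu]^\circ. \]
Since $S_k$ is a standard parabolic subgroup of $\St$, its Bruhat order and
Kazhdan-Lusztig polynomials are the restrictions of those of $\St$.

On the other side, $V$ is concentrated in the $n-1$ degrees $c+1,\dots,c+n-1$.
Reducing the grading modulo $n$ keeps these degrees distinct and gives
$V_{\bar c}=0$. So it changes neither $G_V$, nor $\cN_V$, nor the labelling of
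the orbits. Theorem \ref{cycthm} now gives both assertions.
\end{proof}

\end{document}
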